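\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mb}{\mathbf{m}}
\newcommand{\ve}{\varepsilon}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\proj}{proj}

\begin{document}

\title[A short proof of the Pi\~nar--Xu estimates]
{A Short Proof of the Pi\~nar--Xu Estimates for Best Approximation on the Unit Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $E_n(f)_\mu$ denote the distance from $f$ to the polynomials of degree at most $n$ in the $L^2$ norm
with weight $(1-\|x\|^2)^\mu$, $\mu>-1$, on the unit ball. Pi\~nar and Xu proved that
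$$
E_n(f)_\mu \le c\, n^{-2s}\big[E_{n-2s}(\Delta^s f)_{\mu+2s} + E_{n}(\Delta_0^s f)_{\mu}\big],
$$
together with a companion estimate of odd order. We obtain both by one short argument, which uses
neither special functions nor a basis of orthogonal polynomials. The constant is explicit and depends only on
the order of the derivatives.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This note concerns the rate at which a differentiable function on the unit ball $\BB^d$ of $\RR^d$ can be
approximated by polynomials. Put $\varpi_\mu(x) = (1-\|x\|^2)^\mu$. For $\mu>-1$, let $L^2(\varpi_\mu)$ be the
real Hilbert space with
$$
 \la f,g\ra_\mu := \int_{\BB^d} f(x)g(x)\varpi_\mu(x)\,dx, \qquad \|f\|_\mu := \la f,f\ra_\mu^{1/2}.
$$
We write $\Pi_n^d$ for the polynomials of total degree at most $n$, with $\Pi_n^d=\{0\}$ for $n<0$, and set
$$
  E_n(f)_\mu := \inf_{p \in \Pi_n^d} \|f-p\|_\mu,
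$$
which is $+\infty$ if $f \notin L^2(\varpi_\mu)$. Characterizations of this error by moduli of smoothness were
found by Xu \cite{X05} and by Dai and Xu \cite{DX10}. Its role in spectral methods is explained in \cite{LX}.

On an interval one has the classical bound $E_n(f)_\mu \le c\, n^{-1}E_{n-1}(f')_{\mu+1}$. Pi\~nar and Xu
\cite{PX} found its counterpart on the ball. Besides the Laplacian $\Delta$, it involves the angular
derivatives and the Laplace--Beltrami operator,
$$
  D_{i,j} := x_i\partial_j - x_j\partial_i, \qquad \Delta_0 := \sum_{1\le i<j\le d} D_{i,j}^2 .
$$
Derivatives are taken in the sense of distributions on the open ball. Let $W_2^r(\varpi_\mu)$ consist of those $f$
for which $\partial^\mb f \in L^2(\varpi_{\mu+|\mb|})$ for all multi-indices $\mb$ with $|\mb|\le r$. The main
results of \cite{PX} read as follows, with $c$ independent of $n$ and $f$.

\begin{thm}[Pi\~nar and Xu]\label{thm:even}
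If $s\in\NN$, $f\in W_2^{2s}(\varpi_\mu)$ and $n\ge 2s$, then
$$
 E_n(f)_\mu \le \frac{c}{n^{2s}} \big[E_{n-2s}(\Delta^s f)_{\mu+2s} + E_n(\Delta_0^s f)_\mu\big].
$$
\end{thm}

\begin{thm}[Pi\~nar and Xu]\label{thm:odd}
If $s\in\NN_0$, $f\in W_2^{2s+1}(\varpi_\mu)$ and $n\ge 2s+1$, then
$$
 E_n(f)_\mu \le \frac{c}{n^{2s+1}} \bigg[\sum_{i=1}^d E_{n-2s-1}(\partial_i\Delta^s f)_{\mu+2s+1}
   + \sum_{1\le i<j\le d} E_n(D_{i,j}\Delta_0^s f)_\mu\bigg].
$$
\end{thm}

The proof of Theorem \ref{thm:even} in \cite{PX} expands $f$ in a basis made of Jacobi polynomials and spherical
harmonics, computes the Laplacian of each basis element from identities for Jacobi polynomials, and estimates
quotients of their norms. Theorem \ref{thm:odd} takes much more work there. One shows, by Gegenbauer
identities and induction on the dimension, that $\partial_i$ and $D_{i,j}$ have sparse matrices for a particular choice
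of the spherical harmonics.

Figueroa \cite{F17,F23} has developed an approach to approximation on the ball that avoids bases. In
\cite[Theorem 2.4]{F23} he derives variants of the above estimates, of orders one and two, from the differential
equation of the orthogonal polynomials, and his argument essentially covers the case $s=0$ of Theorem
\ref{thm:odd}. The same equation leads to sharp Bernstein inequalities \cite{BX}. Iterating a bound of low order,
however, brings in mixed derivatives such as $\Delta\Delta_0 f$, which are absent from the two theorems. We do not
know of an earlier proof for general $s$ other than the one in \cite{PX}.

We treat all orders together. Let
$$
 \nabla^{2s} := \Delta^s, \quad \nabla^{2s+1} := (\partial_i\Delta^s)_{1\le i\le d}, \qquad
 D^{2s} := \Delta_0^s, \quad D^{2s+1} := (D_{i,j}\Delta_0^s)_{1\le i<j\le d}.
$$
For vector-valued functions, inner products, squared norms and squared errors are summed over the components.

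\begin{thm}\label{thm:main}
Let $\mu>-1$ and $r\in\NN$. Suppose that $f$ and $D^r f$ belong to $L^2(\varpi_\mu)$ and that $\nabla^r f$ belongs to
$L^2(\varpi_{\mu+r})$. Then, for $n\ge r$,
\begin{equation}\label{eq:main}
 E_n(f)_\mu^2 \le \frac{2^{r-1}}{(n-r+2)^r(n-r+d)^r}
   \big[E_{n-r}(\nabla^r f)_{\mu+r}^2 + E_n(D^r f)_\mu^2\big].
\end{equation}
\end{thm}

This gives Theorems \ref{thm:even} and \ref{thm:odd} with $c = 2^{(r-1)/2}r^r$, where $r=2s$ or $2s+1$, for every $d$
and $\mu$. In \cite{PX} the inner product carries the factor $b_\mu = 1/\int_{\BB^d}\varpi_\mu\,dx$. Since
$b_\mu\le b_{\mu+r}$, the estimates hold in that normalization with the same constants.

From \cite{PX} we keep the outer frame of the proof: derivatives commute with the orthogonal projections, and
each term in Parseval's identity is controlled either by $\nabla^r$ or by $D^r$. The explicit formulas are replaced by the
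following observation. If $P$ is an orthogonal polynomial of degree $n$ and $-\Delta_0P=tP$, then Euler's identity for
the leading term of $P$ and the Cauchy--Schwarz inequality give
$$
  \|\Delta P\|_{\mu+2} \ge \big(n(n+d-2)-t\big)\|P\|_\mu .
$$
Since $\Delta P$ is again an orthogonal polynomial with the same $t$, this can be iterated, and no mixed derivatives
appear. An odd order costs one more integration by parts.

Section 2 establishes the resulting lower bound for the derivatives of an orthogonal polynomial. In Section 3 we sum
it over the orthogonal expansion of $f$ and obtain the three theorems. No result from the references is used in the
proofs.

\section{Orthogonal polynomials on the unit ball and their derivatives}

Let $\CV_n^\mu$ be the orthogonal complement of $\Pi_{n-1}^d$ in $\Pi_n^d$ with respect to $\la\cdot,\cdot\ra_\mu$. We
first see how derivatives act on these spaces, and then bound them from below.

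\subsection{Derivatives and orthogonality}
The first lemma is an integration by parts. For first derivatives of smooth functions it is known; see
\cite{LX}, and \cite[Proposition 3.2]{F17} and \cite[Section 2]{F23} for the argument by adjoints that we follow.

\begin{lem}\label{lem:orth}
Let $\mu>-1$. Let $T$ be a linear combination, with constant coefficients, either of derivatives $\partial^\mb$ with
$|\mb|=k$, or of products of the $D_{i,j}$, in which case we put $k=0$. Let $f\in L^2(\varpi_\mu)$ and
$Tf\in L^2(\varpi_{\mu+k})$. If $f\perp\Pi_n^d$ in $L^2(\varpi_\mu)$, then $Tf\perp\Pi_{n-k}^d$ in $L^2(\varpi_{\mu+k})$.
\end{lem}

\begin{proof}
The formal adjoints of $\partial_i$ and $D_{i,j}$ are $-\partial_i$ and $-D_{i,j}$, so the formal adjoint $T'$ is of the
same type as $T$. For a polynomial $Q$ and $a\in\RR$,
\begin{equation}\label{eq:weight}
 \partial_i(\varpi_{a+1}Q) = \varpi_a\big[\varpi_1\partial_iQ - 2(a+1)x_iQ\big], \qquad
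 D_{i,j}(\varpi_aQ) = \varpi_aD_{i,j}Q.
\end{equation}
Hence, if $Q\in\Pi_{n-k}^d$, then $T'(\varpi_{\mu+k}Q) = \varpi_\mu R$ with $R\in\Pi_n^d$. It is therefore enough to show,
without assuming any orthogonality of $f$, that
\begin{equation}\label{eq:parts}
  \la Tf,Q\ra_{\mu+k} = \la f,R\ra_\mu .
\end{equation}
Take $\chi\in C^\infty(\RR)$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and let
$\chi_\ve = \chi(\varpi_1/\ve)$ for $0<\ve<1$. Then $\phi_\ve = \chi_\ve\varpi_{\mu+k}Q$ is a test function on the open ball, so
$\int (Tf)\phi_\ve\,dx = \int f\,T'\phi_\ve\,dx$. We have $D_{i,j}\chi_\ve=0$. For $\mb\ne0$, the function
$\partial^\mb\chi_\ve$ is $O(\ve^{-|\mb|})$ and vanishes where $\varpi_1>2\ve$, so it is $O(\varpi_{-|\mb|})$. By Leibniz's rule,
$|T'\phi_\ve|\le C\varpi_\mu$ with $C$ independent of $\ve$. As $f\varpi_\mu$ and $(Tf)\varpi_{\mu+k}$ are integrable,
dominated convergence gives \eqref{eq:parts} when $\ve\to0$.
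\end{proof}

In particular, $T$ maps $\CV_n^\mu$ into $\CV_{n-k}^{\mu+k}$. Also, \eqref{eq:parts} with $T=D_{i,j}$ shows that, for
polynomials $P$ and $Q$,
\begin{equation}\label{eq:sym}
  \la-\Delta_0P,Q\ra_\mu = \sum_{i<j}\la D_{i,j}P,D_{i,j}Q\ra_\mu .
\end{equation}
Thus $-\Delta_0$ is a symmetric nonnegative operator on the finite dimensional space $\CV_n^\mu$, which is therefore
the orthogonal sum of the eigenspaces
$$
  \CV_{n,t}^\mu := \{P\in\CV_n^\mu : -\Delta_0P = tP\}, \qquad t\ge0.
$$
We will not need to know the eigenvalues. Since $\Delta$ commutes with each $D_{i,j}$,
\begin{equation}\label{eq:shift}
  \Delta\,\CV_{n,t}^\mu \subset \CV_{n-2,t}^{\mu+2}.
\end{equation}

\subsection{Lower bounds for derivatives}
Let $\lambda_n := n(n+d-2)$, $n \in \NN_0$, a nonnegative and nondecreasing sequence. The two identities below are weak
forms of the classical differential equation for $\CV_n^\mu$; compare \cite[(5.2.3)]{DX}, \cite[Section 2]{F23} and
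\cite[Section 2.2]{PX}.

\begin{lem}\label{lem:key}
Let $\mu>-1$, $P\in\CV_{n,t}^\mu$ and $Q\in\CV_n^\mu$. Then
\begin{align}
  -\la\Delta P,Q\ra_{\mu+1} &= (\lambda_n-t)\la P,Q\ra_\mu, \label{eq:Delta}\\
  \la\nabla P,\nabla Q\ra_{\mu+1} &= \big(\lambda_n-t+2(\mu+1)n\big)\la P,Q\ra_\mu. \label{eq:grad}
\end{align}
\end{lem}

\begin{proof}
Let $\vartheta = \sum_i x_i\partial_i$. Expanding the squares in the definition of $\Delta_0$ gives the polar form of the
Laplacian, $\|x\|^2\Delta = \vartheta(\vartheta+d-2)+\Delta_0$. Modulo $\Pi_{n-1}^d$, we have $\Delta P\equiv0$ and, by Euler's
identity, $\vartheta P\equiv nP$. Hence
$$
  -(1-\|x\|^2)\Delta P \equiv \|x\|^2\Delta P \equiv (\lambda_n-t)P \pmod{\Pi_{n-1}^d}.
$$
Since $Q\perp\Pi_{n-1}^d$, taking $\la\cdot,Q\ra_\mu$ yields \eqref{eq:Delta}. By \eqref{eq:weight} and \eqref{eq:parts},
$$
  \la\nabla P,\nabla Q\ra_{\mu+1} = -\la\Delta P,Q\ra_{\mu+1} + 2(\mu+1)\la\vartheta P,Q\ra_\mu,
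$$
and $\la\vartheta P,Q\ra_\mu = n\la P,Q\ra_\mu$, which yields \eqref{eq:grad}.
\end{proof}

Take $Q=P$ and write $a_+=\max\{a,0\}$. Since
$|\la\Delta P,P\ra_{\mu+1}|\le\|\Delta P\|_{\mu+2}\|P\|_\mu$ by the Cauchy--Schwarz inequality, every
$P\in\CV_{n,t}^\mu$ satisfies
\begin{equation}\label{eq:step}
  \|\Delta P\|_{\mu+2}^2 \ge (\lambda_n-t)_+^2\,\|P\|_\mu^2 \quad\text{and}\quad
  \|\nabla P\|_{\mu+1}^2 \ge (\lambda_n-t)_+\,\|P\|_\mu^2 .
\end{equation}

\begin{prop}\label{prop:lower}
Let $\mu>-1$, $n\ge r\ge1$ and $P\in\CV_n^\mu$. Then
\begin{equation}\label{eq:lower}
  \lambda_{n-r+1}^r\|P\|_\mu^2 \le 2^{r-1}\big(\|\nabla^rP\|_{\mu+r}^2 + \|D^rP\|_\mu^2\big).
\end{equation}
\end{prop}

\begin{proof}
Let $s=\lfloor r/2\rfloor$ and $\lambda=\lambda_{n-r+1}$. Write $P=\sum_tP_t$ with $P_t\in\CV_{n,t}^\mu$. By \eqref{eq:shift},
$\Delta^jP_t\in\CV_{n-2j,t}^{\mu+2j}$ for every $j$. So we may apply the first inequality in \eqref{eq:step} to
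$\Delta^jP_t$ for $0\le j<s$ and, if $r$ is odd, the second one to $\Delta^sP_t$. In each application the index $n-2j$ is at least
$n-r+1$, whence
$$
  \|\nabla^rP_t\|_{\mu+r}^2 \ge (\lambda-t)_+^r\,\|P_t\|_\mu^2 .
$$
The polynomials $\Delta^sP_t$ lie in different eigenspaces, so they are mutually orthogonal in $L^2(\varpi_{\mu+2s})$. By
\eqref{eq:grad}, their gradients are mutually orthogonal in $L^2(\varpi_{\mu+2s+1})$. Summing over $t$, and using
\eqref{eq:sym} for the angular derivatives when $r$ is odd, we obtain
$$
  \|\nabla^rP\|_{\mu+r}^2 \ge \sum_t(\lambda-t)_+^r\,\|P_t\|_\mu^2, \qquad
  \|D^rP\|_\mu^2 = \sum_t t^r\,\|P_t\|_\mu^2 .
$$
It remains to note that $\lambda^r\le\big((\lambda-t)_++t\big)^r\le2^{r-1}\big((\lambda-t)_+^r+t^r\big)$ by convexity.
\end{proof}

\section{Orthogonal expansions and best approximation}

Let $\proj_n^\mu$ and $S_n^\mu$ be the orthogonal projections of $L^2(\varpi_\mu)$ onto $\CV_n^\mu$ and $\Pi_n^d$, so that
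$\proj_n^\mu=S_n^\mu-S_{n-1}^\mu$. Polynomials are dense in $L^2(\varpi_\mu)$, and Parseval's identity gives
\begin{equation}\label{eq:parseval}
  E_n(f)_\mu^2 = \sum_{m>n}\|\proj_m^\mu f\|_\mu^2 .
\end{equation}
The commuting relations of \cite{LX,PX} follow at once from Lemma \ref{lem:orth}.

\begin{lem}\label{lem:comm}
Let $T$ and $k$ be as in Lemma \ref{lem:orth}. If $f\in L^2(\varpi_\mu)$ and $Tf\in L^2(\varpi_{\mu+k})$, then
$T\proj_n^\mu f = \proj_{n-k}^{\mu+k}(Tf)$ for all $n$.
\end{lem}

\begin{proof}
The polynomial $TS_n^\mu f$ belongs to $\Pi_{n-k}^d$. By Lemma \ref{lem:orth}, applied to $f-S_n^\mu f$, the difference
$Tf-TS_n^\mu f$ is orthogonal to $\Pi_{n-k}^d$ in $L^2(\varpi_{\mu+k})$. Hence $TS_n^\mu f=S_{n-k}^{\mu+k}(Tf)$. Now subtract the same
identity for $n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m>n$, so that $\lambda_{m-r+1}\ge\lambda_{n-r+2}$. Apply Proposition \ref{prop:lower} to $\proj_m^\mu f$, and Lemma
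\ref{lem:comm} to each component of $\nabla^r$ and $D^r$. This gives
$$
  \lambda_{n-r+2}^r\|\proj_m^\mu f\|_\mu^2 \le
  2^{r-1}\Big(\big\|\proj_{m-r}^{\mu+r}(\nabla^rf)\big\|_{\mu+r}^2 + \big\|\proj_m^\mu(D^rf)\big\|_\mu^2\Big).
$$
Summing over $m>n$ and using \eqref{eq:parseval}, we arrive at \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:even} and \ref{thm:odd}]
Let $r=2s$ or $r=2s+1$, respectively. Since $f\in W_2^r(\varpi_\mu)$, we have $f\in L^2(\varpi_\mu)$ and
$\nabla^rf\in L^2(\varpi_{\mu+r})$. If a component of $D^rf$ is not in $L^2(\varpi_\mu)$, the right-hand side of the claimed
estimate is infinite. Otherwise \eqref{eq:main} holds. For $n\ge r$,
$$
  (n-r+2)(n-r+d) \ge (n-r+1)^2 \ge (n/r)^2 .
$$
Taking square roots in \eqref{eq:main} and using $(\sum a_i^2)^{1/2}\le\sum|a_i|$, we obtain both theorems with
$c=2^{(r-1)/2}r^r$.
\end{proof}

\begin{rem}
It is suggested in \cite[Remark 3.1]{PX} that the angular terms in Theorem \ref{thm:odd} cannot be dropped when $d\ge2$,
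even for $s=0$. This can be read off from \eqref{eq:grad}. Let $Y(x)=\operatorname{Re}(x_1+\mathrm{i}x_2)^{n+1}$. Integration over
the angle in the $(x_1,x_2)$ plane shows that $Y\in\CV_{n+1}^\mu$, and $-\Delta_0Y=\lambda_{n+1}Y$ because $Y$ is homogeneous and
harmonic. As $\partial_iY\in\CV_n^{\mu+1}$,
$$
  E_{n-1}(\nabla Y)_{\mu+1}^2 = \|\nabla Y\|_{\mu+1}^2 = 2(\mu+1)(n+1)\,E_n(Y)_\mu^2 .
$$
So a bound for $E_n(f)_\mu$ in terms of $E_{n-1}(\nabla f)_{\mu+1}$ alone cannot have a factor of smaller order than $n^{-1/2}$.
\end{rem}

\end{document}
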